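\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\E{\mathbb E}
\newcommand\Prob{\mathbb P}
\newcommand\h{\mathfrak h}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\Cov{Cov}
\DeclareMathOperator\Lip{Lip}

\newtheorem{theorem}{Theorem}
\newtheorem{openproblem}[theorem]{Open Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The non-singlet gap in matrix quantum mechanics]
{A uniform non-singlet gap for bosonic Yang--Mills matrix quantum mechanics
using Gaussian conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}
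\keywords{matrix quantum mechanics, BFSS model, large $N$ limit, spectral gap,
flat directions, quantum expander}
\subjclass[2020]{Primary 81Q10, 81T32; Secondary 60B20, 60G15}

\begin{abstract}
We study the quantum mechanics of $D\ge2$ traceless Hermitian $N\times N$
matrices with the massless commutator potential. For $D=9$, this is the bosonic
BFSS model. Maldacena and Milekhin conjectured that in the BFSS model, states
which are not $SU(N)$ singlets cost an energy that stays positive as
$N\to\infty$, so that dropping the singlet constraint has an exponentially
small effect at low temperature. Simulations support the same statement for the
bosonic model.

We prove the bosonic statement for every $D\ge2$. A representation with $n$
pairs of indices costs at least $c\min\{n,N\}$ in 't~Hooft units, and the
ungauged and gauged partition functions satisfy
$\log(Z/Z_0)\le N^2e^{-c\beta}$ for $\beta\ge\beta_0$, where $c>0$ and $\beta_0$
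depend only on $D$. We also prove a uniform gap for all states that are not
$O(D)$ invariant, and deduce that the rotation symmetry is unbroken at large
$N$. No small parameter is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\ge2$ and $N\ge2$ be integers. We write $\h$ for the real vector space of
traceless Hermitian $N\times N$ matrices with the scalar product
$\langle A,B\rangle:=\Tr AB$. For any matrix $A$, the Hilbert--Schmidt norm is
$|A|$ and the operator norm is $\|A\|$. The letters $c$ and $C$ stand for
positive constants that \emph{depend only on $D$} and may change from line to
line.

\subsection{The problem}

For $X=(X_1,\dots,X_D)\in\h^D$ and $\mu\in[0,1]^D$, put
\begin{equation}\label{ham}
V(X):=\frac12\sum_{i<j}|[X_i,X_j]|^2+\frac12\sum_i\mu_i|X_i|^2,
\qquad H:=-\frac1{2N}\Delta+NV.
\end{equation}
The operator $H$ acts on $L^2(\h^D)$. The case of interest is $\mu=0$, the
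reduction of Yang--Mills theory from $D+1$ dimensions to the time axis. The
masses $\mu_i$ will serve only to probe the rotation symmetry, and all constants
are uniform in them. We have set the 't~Hooft coupling $\lambda$ to $1$. For
$\mu=0$, another value merely multiplies all energies by $\lambda^{1/3}$.

The group $SU(N)$ acts by simultaneous conjugation and commutes with $H$.
Invariant functions are called \emph{singlets}. The \emph{gauged} model admits
only singlets, whereas the \emph{ungauged} model admits all of $L^2(\h^D)$.
Denote by $Z$ the trace of $e^{-\beta H}$, and by $Z_0$ its trace on the
singlets.

Maldacena and Milekhin \cite{mm} conjectured for the supersymmetric BFSS model
that non-singlet excitations have energy of order $\lambda^{1/3}$ at large $N$,
and that consequently $N^{-2}\log(Z/Z_0)$ is exponentially small in $\beta$.
Berkowitz, Hanada, Rinaldi and Vranas \cite[Section~3]{bhrv} formulated and
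tested the same prediction for \eqref{ham} with $\mu=0$ and $D=9$. This bosonic
version is the problem we solve. We also answer the parallel question for the
group $O(D)$, which rotates the index $i$ and commutes with $H$ when $\mu=0$.

The difficulty is that $V$ is neither convex nor coercive. For $\mu=0$, it
vanishes on the unbounded variety of commuting tuples, and there is no coupling
constant that could be taken small.

\subsection{The zero point energy method (Simon \cite{s1}, L\"uscher
\cite{lue})}

Fix $X_j$ with eigenvalues $x_1,\dots,x_N$. Then
$-\frac1{2N}\Delta_{X_i}+\frac N2|[X_j,X_i]|^2$ is a sum of harmonic oscillators
and free particles. It is bounded below by
$\sum_{a<b}|x_a-x_b|\ge\|X_j\|$. Adding these bounds with weight $\frac12$ for
$i\equiv j+1$ modulo $D$ gives
$$H\ge-\frac1{4N}\Delta+\frac12\sum_j\|X_j\|.$$
Hence the spectrum is discrete and $Z<\infty$. The lowest eigenvalue $E_0$ is
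simple, and its normalized eigenfunction $\psi$ is positive. In particular,
$\psi$ is a singlet, and there is a gap for each fixed $N$. But the argument
discards part of an energy of order $N^2$. It says nothing about an energy
difference of order $1$.

\subsection{Expansions (Mandal, Mahato and Morita \cite{mmm}, Hynek
\cite{hyn})}

In the formal expansion in $1/D$ of \cite{mmm}, the matrices become oscillators
of frequency about $D^{1/3}$. Hynek expands around an optimized oscillator and
finds that the gap stays finite at $N=\infty$ up to second order. Both
computations suggest that the interaction generates a mass. Neither estimates
the remainder.

\subsection{Monte Carlo and bootstrap methods \cite{bhrv,lz}}

For $D=9$, the simulations in \cite{bhrv} give the value $2.043(76)$ for the gap
to the adjoint representation. Lin and Zheng \cite{lz} use semidefinite
programming at $N=\infty$, assuming factorization of traces. They obtain very
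accurate bounds on low moments for $D=2$ and $D=9$, and for $D=9$ the bound
$1.96339$ on the adjoint gap. Like the gap bounds in \cite{cgl}, this is an
\emph{upper} bound. We have found no lower bound uniform in $N$ in the
literature.

\subsection{The ``centrifugal'' argument of Maldacena and Milekhin \cite{mm}}

A non-singlet carries angular momentum along the orbits of $SU(N)$. As explained
in \cite[Section~4.1]{mm}, this costs an energy of order $R^{-2}$ if the
matrices have size $R$. We will use this idea. To turn it into a proof, we need
to know that the \emph{operator norms} of the matrices are bounded independently
of $N$, with substantial probability, in \emph{every} state of low energy.

\subsection{Our ``induced mass'' method}

The polynomial $V$ is quadratic in each single matrix, a well-known fact that
has been used to solve two-matrix integrals (see, e.g., \cite{kkn}). In the path
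integral, each $X_i$ is therefore Gaussian once the other paths are fixed, and
the other paths give it a squared mass $m$. We compare $m$ with the size $M$ of
the matrices in two ways. At most times,
\begin{itemize}
\item $mM^2\ge c$, because the short time fluctuations of a single other matrix
are too random to commute, even approximately, with any traceless matrix;
\item $\min\{m,\varepsilon\}M^2$ is small if $\varepsilon$ is small, because a
Gaussian path of squared mass $m$ has size $m^{-1/4}$ rather than $m^{-1/2}$.
\end{itemize}
For large $M$, these statements contradict each other. So $M$ is bounded above
and $m$ is bounded below. The first bound leads to the gap for $SU(N)$ and the
second to the gap for $O(D)$.

\subsection{Contents of the article}

Section \ref{masssection} carries out this comparison and ends with Theorem
\ref{key}, on which everything else rests. In Section \ref{coloursection}, we
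prove the uniform gap for non-singlets and the bound
$$0\le\log(Z/Z_0)\le N^2e^{-c\beta}\qquad(\beta\ge\beta_0)$$
(Theorem \ref{colour}). In Section \ref{rotationsection}, we show that for
$\mu=0$ every eigenfunction with energy below $E_0+c$ is invariant under
$O(D)\times SU(N)$ (Theorem \ref{rotation}). This is optimal up to the value of
$c$ (Proposition \ref{upper}). Section \ref{conclusion} says what remains open.

\section{The induced mass}\label{masssection}

The aim of this section is to show that the thermal paths spend most of their
time in a region where all matrices are bounded and all induced masses are
positive. It is essential that the exceptional probability decays exponentially
in the product $N\beta$.

A \emph{GUE matrix} is a centered Gaussian Hermitian $N\times N$ matrix whose
covariance operator is $1/N$ times the identity. We use the following standard
facts, see \cite{bog} for (G1) and (G2), \cite{hps} for the covariance identity
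behind (G3), and \cite{agz} for (G4).
\begin{enumerate}[(G1)]
\item If $Y,Y'$ are centered Gaussian vectors with $\Cov Y\le\Cov Y'$, then
$\E F(Y)\le\E F(Y')$ for every convex $F\ge0$.
\item Let $Y$ be centered Gaussian in a separable Banach space. If a continuous
seminorm $p$ is at most $\sigma$ times the Cameron--Martin norm, then
$\Prob(p(Y)\ge\E p(Y)+s)\le e^{-s^2/2\sigma^2}$ for $s\ge0$.
\item If $Y,Y'$ are jointly Gaussian vectors and $f,g$ are Lipschitz, then
$|\Cov(f(Y),g(Y'))|\le\Lip(f)\Lip(g)\|\Cov(Y,Y')\|$.
\item A GUE matrix $G$ satisfies $\E\|G\|^{2N}\le C^N$.
\end{enumerate}

\subsection{Conditioning on all matrices but one}

Let $W$ be the Brownian loop measure for the generator $\Delta/2N$ on continuous
loops $\R/\beta\Z\to\h^D$, the base point being integrated with Lebesgue
measure. By the Feynman--Kac formula \cite{s2},
$$d\Prob:=Z^{-1}\exp\Big(-N\int_0^\beta V(X(t))\,dt\Big)\,dW$$
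is a probability measure, and for bounded measurable $w:\h^D\to\R$,
\begin{equation}\label{fk}
\Tr e^{-\beta(H-w)}=Z\,\E\exp\int_0^\beta w(X(t))\,dt.
\end{equation}

Write $\Prob_i$ and $\E_i$ for probability and expectation conditional on all
the paths $X_j$ with $j\ne i$. These paths determine positive semidefinite
operators on $\h$ and quadratic forms on $H^1(I;\h)$, for time intervals $I$, by
$$L_i(t)A:=\mu_iA+\sum_{j\ne i}[X_j(t),[X_j(t),A]],\qquad
q_{i,I}(A):=\int_I\big(|\dot A|^2+\langle A,L_iA\rangle\big)\,dt.$$
Note that $\langle A,L_iA\rangle\ge|[X_j,A]|^2$ for $j\neq i$. If $I$ is the
whole circle, we write $q_i$ for this form and also for its bilinear form.

Under $\Prob_i$, the path $X_i$ has a density proportional to
$\exp(-\frac N2\int\langle X_i,L_iX_i\rangle)$ with respect to the loop measure
on $\h$. Since $Z<\infty$, this function is almost surely integrable. Then $q_i$
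is positive definite, for a null vector would be a constant loop whose multiples
leave both density and measure invariant under translation. Thus $X_i$ is a
centered Gaussian loop with Cameron--Martin norm $(Nq_i)^{1/2}$. In other words,
for each continuous linear functional $\ell$, we have under $\Prob_i$
\begin{equation}\label{variance}
\Var\ell(X_i)=\frac1N\sup_{A\ne0}\frac{\ell(A)^2}{q_i(A)}.
\end{equation}
For smooth loops $A,B$, the equation of motion tested against them satisfies
\begin{equation}\label{motion}
\E_i\,\xi_i(A)\xi_i(B)=\frac{q_i(A,B)}N,\qquad\text{where}\quad
\xi_i(A):=\int_0^\beta\langle-\ddot A+L_iA,X_i\rangle\,dt.
\end{equation}
In particular, test loops with disjoint supports give variables that are
independent under $\Prob_i$.

\begin{definition}
Let $T:=\lfloor\beta\rfloor\ge2$ and $I_k:=[k-1,k]$ for $1\le k\le T$. Put
$$M_{ik}:=\sup_{t\in I_k}\|X_i(t)\|,\qquad
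M_k:=\max\{1,M_{1k},\dots,M_{Dk}\}.$$
The \emph{induced squared mass} $m_{ik}\ge0$ is the largest number such that
$$q_{i,I_k}(A)\ge m_{ik}\sup_{t\in I_k}|A(t)|^2
\qquad\text{for all }A\in H^1(I_k;\h).$$
It depends only on the paths $X_j$ with $j\ne i$.
\end{definition}

\subsection{A lower bound for the mass in terms of the size}

The next lemma is a version of the fact that Gaussian matrices form a quantum
expander. Its proof by decoupling and comparison of moments follows Pisier
\cite{pis}, who builds on Haagerup and Thorbj\o rnsen \cite{ht}.

\begin{lemma}\label{expander}
Let $\zeta_1,\dots,\zeta_K$ be independent centered Gaussian vectors in $\h$
whose covariance operators lie between $1/N$ and $2/N$. With probability at
least $1-(C/K)^N$,
\begin{equation}\label{expand}
\sum_a|[\zeta_a,B]|^2\ge K|B|^2\quad\text{for all }B\in\h,
\qquad\text{and}\qquad\sum_a\|\zeta_a\|^2\le K^2.
\end{equation}
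\end{lemma}

\begin{proof}
By (G1) and (G4), $\E(\sum_a\|\zeta_a\|^2)^N\le(CK)^N$. So Markov's inequality
takes care of the second condition.

For the first, consider the operator $S:=\sum_a(\ad\zeta_a)^2$ on $\h$. A GUE
matrix $G$ satisfies $\E[G,[G,B]]=2B$ for traceless $B$, and $\ad G$ depends only
on the traceless part of $G$. Hence $\E S\ge2K$ by (G1). By Markov's inequality,
it suffices to show
\begin{equation}\label{fluct}
\E\|S-\E S\|^{2N}\le(CK)^N.
\end{equation}

Let $S'$ be built from independent copies $\zeta_a'$. By Jensen's inequality, we
may replace $\E S$ by $S'$ in \eqref{fluct}. We have $x^2-y^2=uv+vu$ for
$u=(x+y)/\sqrt2$ and $v=(x-y)/\sqrt2$, and this substitution preserves the joint
law of $(\zeta_a,\zeta_a')$. Applying (G1) first to the $\zeta_a$ and then to
the $\zeta_a'$, we get
$$\E\|S-S'\|^{2N}\le4^{2N}\,\E\Big\|\sum_a\ad G_a\ad G_a'\Big\|^{2N}$$
with independent GUE matrices $G_a,G_a'$. Now
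$$[G,[G',B]]=GG'B+BG'G-GBG'-G'BG,$$
and the transpose of a GUE matrix is a GUE matrix. It is therefore enough to
prove $\E\Tr(YY^*)^N\le(CK)^N$ for $Y=\sum_aG_aG_a'$ and for
$Y=\sum_aG_a\otimes G_a'$.

Expand the trace as a sum over $(a_1,\dots,a_{2N})$ and apply Wick's formula.
The result is a sum over two pairings of $\{1,\dots,2N\}$, one for the factors
$G$ and one for the factors $G'$. Each term is a positive weight, independent of
$K$, times the number of index sequences that are constant on the pairs of both
pairings. This number is at most $K^N$, and it is $1$ for $K=1$. So the
expectation is at most $K^N$ times its value for $K=1$. That value is at most
$N^2(\E\|G\|^{2N})^2\le C^N$.
\end{proof}

We apply this to the fluctuations of one path on many short intervals. A related
principle, namely that control of the equations of motion forces a lower bound
on commutators, occurs in free probability in the work of Dabrowski \cite{dab}.

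\begin{lemma}\label{lower}
For each $\delta>0$, there is $\kappa>0$ depending only on $\delta$ and $D$ such
that for all $i$ and all $\mathcal B\subseteq\{1,\dots,T\}$,
$$\Prob\big(m_{ik}M_k^2<\kappa\text{ for all }k\in\mathcal B\big)
\le\delta^{N\#\mathcal B}.$$
\end{lemma}

\begin{proof}
Choose $j\ne i$ and work under $\Prob_j$. Fix $h\in C_c^\infty(0,1)$ with
$\int\dot h^2=1$, so that $|h|\le1$. Given $k$ and $K$, divide $I_k$ into
intervals $J_a=[t_a,t_a+1/K]$, $1\le a\le K$, and put
$h_a(t):=K^{-1/2}h(K(t-t_a))$. Then
$$\int\dot h_a^2=1,\qquad\int h_a^2\le K^{-2},\qquad\int|h_a|\le K^{-3/2},
\qquad\int\ddot h_a^2\le CK^2.$$
Define elements of $\h$ by
$$\eta_a:=-\int\ddot h_aX_j\,dt,\qquad
\zeta_a:=\eta_a+\int h_aL_jX_j\,dt.$$
Since $\langle\zeta_a,B\rangle=\xi_j(h_aB)$, formula \eqref{motion} shows that
the $\zeta_a$ are independent centered Gaussian vectors with covariances
$N^{-1}(1+\int h_a^2L_j)$.

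Let $\Lambda_k$ be the supremum over $t\in I_k$ of the norm of $L_j(t)$ on
$(\h,|\cdot|)$. It does not depend on $X_j$. Let $K_0\ge16D$, and call $K$
\emph{admissible} if $K$ is a power of $2$ with $K\ge K_0$ and
$K^2\ge\Lambda_k$. Lemma \ref{expander} applies to each admissible $K$. Let
$\Omega_k$ be the event that \eqref{expand} fails for some admissible $K$.
Summing over $K$ gives $\Prob_j(\Omega_k)\le(2C/K_0)^N$, and we fix $K_0$ so
large that this is at most $\delta^N$. By \eqref{motion}, the events $\Omega_k$
are independent under $\Prob_j$. It remains to show that $m_{ik}M_k^2\ge\kappa$
outside $\Omega_k$.

Take the power of $2$ with $K_0M_k^2\le K<2K_0M_k^2$. It is admissible because
$\Lambda_k\le4DM_k^2$. (This $K$ depends on $X_j$, which is why we required
\eqref{expand} for all admissible $K$ at once.) On $I_k$, we have
$\|L_jX_j\|\le4DM_k^3$ and hence
$$\|\zeta_a-\eta_a\|\le4DM_k^3K^{-3/2}\le\tfrac14.$$
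Thus \eqref{expand} yields
\begin{equation}\label{eta}
\Big(\sum_a|[\eta_a,B]|^2\Big)^{1/2}\ge\frac{\sqrt K}2|B|\quad(B\in\h),
\qquad\Big(\sum_a\|\eta_a\|^2\Big)^{1/2}\le2K.
\end{equation}

Now let $A\in H^1(I_k;\h)$, $s\in I_k$ and $q:=q_{i,I_k}(A)$. We decompose
\begin{align*}
[\eta_a,A(s)]={}&[\eta_a,A(s)-A(t_a)]-\int\ddot h_a(t)[X_j(t),A(t)]\,dt\\
&+\int\ddot h_a(t)[X_j(t),A(t)-A(t_a)]\,dt
\end{align*}
and estimate the three terms in the $\ell^2$ norm with respect to $a$. The first
is at most $4K\sqrt q$, since $|A(s)-A(t_a)|\le\sqrt q$. The second is at most
$CK\sqrt q$ by the Cauchy--Schwarz inequality, since
$\int_{I_k}|[X_j,A]|^2\le q$. The third is at most $CM_k\sqrt q\le CK\sqrt q$,
since
$$\int_{J_a}|[X_j(t),A(t)-A(t_a)]|^2\,dt
\le4M_k^2K^{-2}\int_{J_a}|\dot A|^2.$$
With \eqref{eta}, we obtain $|A(s)|^2\le CKq$. Therefore
$m_{ik}\ge1/(CK)\ge1/(2CK_0M_k^2)$.
\end{proof}

\subsection{An upper bound for the size in terms of the mass}

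\begin{lemma}\label{size}
For each $\alpha>0$, there are integers $r$ and $T_0$ depending only on $\alpha$
such that for $T\ge T_0$ and all $i$,
$$\Prob\Big(\sum_{k=1}^T\min\{m_{ik},r^{-2}\}\,M_{ik}^2\ge\alpha T\Big)
\le e^{-\alpha NT/8}.$$
\end{lemma}

\begin{proof}
We work under $\Prob_i$, so that the weights $w_k:=\min\{m_{ik},r^{-2}\}$ are
fixed. The sum in the statement is $p(X_i)^2$ for the seminorm given by
$$p(A)^2:=\sum_kw_k\sup_{t\in I_k}\|A(t)\|^2.$$
By the definition of $m_{ik}$,
\begin{equation}\label{pq}
p(A)^2\le\sum_kw_k\sup_{t\in I_k}|A(t)|^2\le q_i(A).
\end{equation}

Group the $I_k$ into at most $T/r+1$ blocks of at most $r$ consecutive
intervals. Consider one block $J$. Let $s$ be its left endpoint and
$\omega\le1/r$ the sum of its weights. For $I_k\subseteq J$, we have
$|A(s)|^2\le2\sup_{I_k}|A|^2+2rq_i(A)$. Multiplying by $w_k$, summing and using
\eqref{pq} gives $\omega|A(s)|^2\le4q_i(A)$. By \eqref{variance}, the covariance
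of $\sqrt\omega\,X_i(s)$ is then at most $4/N$. Hence
$\omega\,\E_i\|X_i(s)\|^2\le C$ by (G1) and (G4).

Since $q_i(A)\ge\int_J|\dot A|^2$, formula \eqref{variance} also shows that the
covariance of the process $(X_i(t)-X_i(s))_{t\in J}$ is dominated by that of a
Hermitian Brownian motion whose value at time $1$ is a GUE matrix. Applying (G1)
to finite sets of times and then Doob's inequality, we get
$$\E_i\sup_{t\in J}\|X_i(t)-X_i(s)\|^2\le Cr.$$
So the block contributes at most $C+C\omega r\le C$ to $\E_ip(X_i)^2$, and
$$\E_i\,p(X_i)^2\le C(T/r+1)$$
with an absolute constant $C$. Choose $r$ and $T_0$ such that this is at most
$\alpha T/4$ for $T\ge T_0$. By \eqref{pq}, we can apply (G2) with
$\sigma^2=1/N$ and deviation $\sqrt{\alpha T}/2$. This gives the claim.
\end{proof}

We now play the two estimates against each other.

\begin{theorem}\label{key}
There are $R,m,\theta,\beta_0>0$ depending only on $D$ with the following
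property. If $\beta\ge\beta_0$, then with probability at least
$1-e^{-\theta N\beta}$, all but at most $T/8$ of the indices
$k\in\{1,\dots,T\}$ satisfy
$$M_k\le R\qquad\text{and}\qquad m_{ik}\ge m\quad\text{for all }i.$$
\end{theorem}

\begin{proof}
Take $\kappa$ from Lemma \ref{lower} for $\delta:=e^{-32D}$. For each $i$, the
probability that $m_{ik}M_k^2<\kappa$ for at least $T/16D$ indices $k$ is at
most $2^Te^{-2NT}\le e^{-NT}$. Take $r$ and $T_0$ from Lemma \ref{size} for
$\alpha:=\kappa/16D$. For $T\ge T_0$, the following hold outside an event of
probability at most $D(e^{-NT}+e^{-\alpha NT/8})$.
\begin{enumerate}[(a)]
\item All but at most $T/16$ indices $k$ satisfy $m_{ik}\ge\kappa/M_k^2$ for all
$i$. We call these indices \emph{regular}.
\item $\sum_i\sum_k\min\{m_{ik},r^{-2}\}M_{ik}^2\le\kappa T/16$.
\end{enumerate}
For suitable $\theta$ and $\beta_0$, this probability is at most
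$e^{-\theta N\beta}$ when $\beta\ge\beta_0$.

Put $R:=\max\{1,r\sqrt\kappa\}$ and $m:=\kappa/R^2$. Suppose $k$ is regular and
$M_k>R$. Choose $i$ with $M_{ik}=M_k$. Both $m_{ik}$ and $r^{-2}$ are at least
$\kappa/M_k^2$, so $k$ contributes at least $\kappa$ to the sum in (b). There
are thus at most $T/16$ such $k$. Every other regular $k$ satisfies $M_k\le R$
and therefore $m_{ik}\ge m$ for all $i$.
\end{proof}

From now on, $R$, $m$ and $\theta$ are the constants of Theorem \ref{key}. We
write $M(X):=\max_i\|X_i\|$ and let $\chi$ be the indicator function of
$\{X\in\h^D\mid M(X)>R\}$.

\begin{corollary}\label{tilt}
After enlarging $\beta_0$, we have for $\beta\ge\beta_0$
\begin{equation}\label{tilttrace}
\Tr e^{-\beta(H-\theta N\chi)}\le2e^{\theta N\beta/4}Z.
\end{equation}
Consequently, $H-E_0\ge\theta N(\chi-\frac14)$.
\end{corollary}

\begin{proof}
On the event in Theorem \ref{key}, $\int_0^\beta\chi(X(t))\,dt\le T/8+1\le\beta/4$
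if $\beta\ge8$. On its complement, the integral is at most $\beta$. By
\eqref{fk}, the trace is at most $(e^{\theta N\beta/4}+1)Z$. The operator
inequality follows by taking logarithms, dividing by $\beta$ and letting
$\beta\to\infty$.
\end{proof}

Agmon's method of exponential weights \cite{agm} turns this into a tail bound.

\begin{corollary}\label{tail}
For all $s\ge0$, we have $\int_{M\ge R+s}\psi^2\le2e^{-cNs}$.
\end{corollary}

\begin{proof}
Recall the ground state identity
\begin{equation}\label{groundstate}
(g\psi,(H-E_0)g\psi)=\frac1{2N}\int|\nabla g|^2\psi^2.
\end{equation}
The function $F:=\min\{(M-R)_+,s\}$ is $1$-Lipschitz. Put $a:=\sqrt{\theta/2}$
and $u:=e^{aNF}\psi$. By \eqref{groundstate},
$(u,(H-E_0)u)\le\frac{\theta N}4\int u^2$. Corollary \ref{tilt} now gives
$\int\chi u^2\le\frac12\int u^2$. Since $u=\psi$ where $\chi=0$, it follows that
$\int u^2\le2$. Finally, $u^2=e^{2aNs}\psi^2$ where $M\ge R+s$.
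\end{proof}

\section{The gap for $SU(N)$ non-singlets}\label{coloursection}

Here we combine Corollary \ref{tilt} with the centrifugal argument. We first fix
the notation for representations, then prove a trace inequality for each of
them, and finally sum over all representations.

The center of $SU(N)$ acts trivially on $\h^D$. The irreducible representations
$\rho$ that can occur are therefore labelled by integer highest weights
$\nu_1\ge\dots\ge\nu_N$ with $\sum_a\nu_a=0$.

\begin{definition}
Let $\rho$ act unitarily on $V_\rho$, and put $d_\rho:=\dim V_\rho$ and
$n(\rho):=\frac12\sum_a|\nu_a|$. Let $\mathcal H_\rho$ be the space of square
integrable $\Phi:\h^D\to V_\rho$ with $\Phi(UXU^*)=\rho(U)\Phi(X)$. The
components of these maps span the \emph{sector} of $\rho$ in $L^2(\h^D)$. We
write $\Tr_\rho$ for the trace on this sector, $Z_\rho:=\Tr_\rho e^{-\beta H}$,
and $E_\rho$ for the lowest eigenvalue of $H$ on it.
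\end{definition}

Thus $n(\rho)$ counts pairs of an upper and a lower tensor index. It is $0$ for
singlets and $1$ for the adjoint representation. The space $L^2(\h^D)$ is the
orthogonal sum of the sectors, and the sector of $\rho$ consists of $d_\rho$
copies of $\mathcal H_\rho$.

\begin{lemma}\label{reps}
Let $(B_b)$ be an orthonormal basis of $\h$.
\begin{enumerate}[(i)]
\item $\sum_b|d\rho(\mathrm iB_b)v|^2\ge Nn(\rho)|v|^2$ for all $v\in V_\rho$.
\item $\sum_\rho d_\rho^2x^{2n(\rho)}\le(1-x)^{-2N^2}$ for $0<x<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n:=n(\rho)$. The Casimir eigenvalue in (i) is
$\sum_a\nu_a^2+\sum_{a<b}(\nu_a-\nu_b)$. If $l$ of the $\nu_a$ are positive, the
pairs with $a\le l<b$ already contribute $(N-l)n+ln=Nn$.

The positive and the negative entries of $\nu$ define two partitions
$\sigma,\tau$ of $n$. If $V_\sigma,V_\tau$ are the corresponding polynomial
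representations of $U(N)$, then $\rho$ occurs in $V_\sigma\otimes V_\tau^*$. By
Cauchy's identity, $\sum_{|\sigma|=n}(\dim V_\sigma)^2$ is the dimension $s_n$
of the $n$-th symmetric power of $\C^N\otimes\C^N$. Hence the sum in (ii) is at
most $\sum_n(s_nx^n)^2\le(\sum_ns_nx^n)^2=(1-x)^{-2N^2}$.
\end{proof}

The next lemma is Kato's inequality with the centrifugal term retained. The
passage from such an inequality to semigroups and traces is the method of Hess,
Schrader and Uhlenbrock \cite{hsu}.

\begin{lemma}\label{kato}
Put $\gamma:=1/(8DR^2)$ and $w_\rho:=\gamma\,n(\rho)(1-\chi)$. For all
$\beta>0$,
$$\Tr_\rho e^{-\beta(H-w_\rho)}\le d_\rho^2Z_0.$$
\end{lemma}

\begin{proof}
Let first $\Phi\in\mathcal H_\rho$ be locally in $H^2$. At a point $X$, split
$|\nabla\Phi|^2=|\nabla^\top\Phi|^2+|\nabla^\perp\Phi|^2$ into the derivatives
tangent and normal to the orbit of $X$. The tangent space is the image of the
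map $\iota:B\mapsto(\mathrm i[B,X_j])_j$, whose squared norm is at most
$4DM(X)^2$. Equivariance gives $d\Phi(\iota B)=d\rho(\mathrm iB)\Phi$. By Lemma
\ref{reps}(i),
$$Nn(\rho)|\Phi|^2\le4DM(X)^2|\nabla^\top\Phi|^2,\qquad\text{whence}\qquad
|\nabla^\top\Phi|^2\ge2Nw_\rho|\Phi|^2.$$
The function $u_\varepsilon:=(|\Phi|^2+\varepsilon^2)^{1/2}$ is constant on
orbits. Therefore $|\nabla u_\varepsilon|\le|\nabla^\perp\Phi|$ and
\begin{equation}\label{katoineq}
u_\varepsilon\Delta u_\varepsilon
=\operatorname{Re}\langle\Phi,\Delta\Phi\rangle
 +|\nabla\Phi|^2-|\nabla u_\varepsilon|^2
\ge\operatorname{Re}\langle\Phi,\Delta\Phi\rangle+2Nw_\rho|\Phi|^2.
\end{equation}

Now let $\Phi\in\mathcal H_\rho$ be arbitrary, and apply \eqref{katoineq} to
$\Phi_t:=e^{-t(H-w_\rho)}\Phi$ for $t>0$. This gives
$$\partial_tu_\varepsilon\le\frac1{2N}\Delta u_\varepsilon
-NV\frac{|\Phi_t|^2}{u_\varepsilon}.$$
Letting $\varepsilon\to0$, we get $(\partial_t+H)|\Phi_t|\le0$ in the weak
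sense. The difference $v_t:=|\Phi_t|-e^{-tH}|\Phi|$ satisfies the same
inequality, lies in the form domain of $H$, and tends to $0$ in $L^2$ as
$t\to0$. Testing against $(v_t)_+$ shows that $\int(v_t)_+^2$ is nonincreasing.
Hence
\begin{equation}\label{domination}
|\Phi_t|\le e^{-tH}|\Phi|,
\end{equation}
and this holds everywhere since both sides are continuous.

Take $t:=\beta/2$. Let $b(X)$ be the norm of the functional
$u\mapsto(e^{-tH}u)(X)$ on the singlets. Then $\int b^2=Z_0$. Since $|\Phi|$ is
a singlet, \eqref{domination} shows that the map
$\mathcal H_\rho\to V_\rho$, $\Phi\mapsto\Phi_t(X)$ has norm at most $b(X)$. Its
rank is at most $d_\rho$, so its squared Hilbert--Schmidt norm is at most
$d_\rho b(X)^2$. Integrating over $X$, we see that the trace of
$e^{-\beta(H-w_\rho)}$ on $\mathcal H_\rho$ is at most $d_\rho Z_0$. The
$d_\rho$ copies of $\mathcal H_\rho$ give the second factor $d_\rho$.
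\end{proof}

We can now prove the bosonic version of the conjecture of Maldacena and
Milekhin.

\begin{theorem}\label{colour}
For each $D\ge2$, there are $c,\beta_0>0$ such that the following hold for all
$N\ge2$ and all $\mu\in[0,1]^D$, in particular for $\mu=0$.
\begin{enumerate}[(i)]
\item $E_\rho-E_0\ge c\min\{n(\rho),N\}$ for every $\rho$.
\item $0\le\log(Z/Z_0)\le N^2e^{-c\beta}$ for every $\beta\ge\beta_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\beta\ge\beta_0$ and $p_\rho:=\Tr_\rho(\chi e^{-\beta H})/Z_\rho$. For
bounded invariant $w$, two applications of Jensen's inequality in an eigenbasis
of $H$ give the Peierls--Bogoliubov inequality
\begin{equation}\label{pb}
\Tr_\rho e^{-\beta(H-w)}\ge
Z_\rho\exp\big(\beta\Tr_\rho(we^{-\beta H})/Z_\rho\big).
\end{equation}
Taking $w:=w_\rho$ and using Lemma \ref{kato}, we obtain
\begin{equation}\label{goodsectors}
Z_\rho\le d_\rho^2e^{-\gamma\beta n(\rho)/2}Z_0
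\qquad\text{if }p_\rho\le\tfrac12.
\end{equation}
Taking $w:=\theta N\chi$, summing over the remaining sectors and using
\eqref{tilttrace}, we obtain
\begin{equation}\label{badsectors}
\sum_{\rho:\,p_\rho>1/2}Z_\rho
\le e^{-\theta N\beta/2}\Tr e^{-\beta(H-\theta N\chi)}
\le2e^{-\theta N\beta/4}Z.
\end{equation}

Whatever the value of $p_\rho$, it follows that
$$e^{-\beta E_\rho}\le Z_\rho\le
\big(d_\rho^2e^{-\gamma\beta n(\rho)/2}+2e^{-\theta N\beta/4}\big)Z.$$
Keep $N$ and $\rho$ fixed and let $\beta\to\infty$. Since $e^{\beta E_0}Z\to1$,
we get $E_\rho-E_0\ge\min\{\gamma n(\rho)/2,\theta N/4\}$. This is (i).

For (ii), we add \eqref{goodsectors} and \eqref{badsectors} and apply Lemma
\ref{reps}(ii) with $x:=e^{-\gamma\beta/4}$. The result is
$$\big(1-2e^{-\theta N\beta/4}\big)Z
\le\big(1-e^{-\gamma\beta/4}\big)^{-2N^2}Z_0.$$
Taking logarithms, decreasing $c$ and enlarging $\beta_0$ gives the upper bound.
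The lower bound is just $Z_0\le Z$.
\end{proof}

\begin{remark}\label{polyakov}
Part (ii) also bounds the Polyakov loop of the gauged model. There the holonomy
$U\in SU(N)$ has the density $\Tr(\hat Ue^{-\beta H})/Z_0\le Z/Z_0$ with respect
to Haar measure, where $\hat U$ is the action of $U$ on $L^2(\h^D)$. By
Schur--Weyl duality, the Haar integral of $|\Tr U|^{2k}$ is at most $k!$, so
that of $\exp(|\Tr U|^2/2)$ is at most $2$. By Jensen's inequality, the mean of
$|N^{-1}\Tr U|^2$ in the gauged model is therefore at most
$2N^{-2}\log(2Z/Z_0)\le2e^{-c\beta}+2N^{-2}$ for $\beta\ge\beta_0$.
\end{remark}

\section{The gap for $O(D)$ non-singlets}\label{rotationsection}

The centrifugal argument is of little use for $O(D)$. Its Casimir eigenvalues do
not grow with $N$, and one would get a gap of order $N^{-2}$ only. Instead, we
use the second half of Theorem \ref{key}. A function that is odd in $X_i$ has
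mean zero under $\Prob_i$, so its correlations are controlled by those of the
Gaussian path $X_i$. These decay because of the induced mass.

\begin{lemma}\label{decay}
Let $\beta=T\ge8$ be an even integer. Suppose that $m_{ik}\ge m$ for all but at
most $T/8$ indices $k$. Then, under $\Prob_i$,
$$\|\Cov(X_i(0),X_i(T/2))\|\le CT(1+2m)^{-T/8}.$$
\end{lemma}

\begin{proof}
Fix $B\in\h$ with $|B|=1$ and put
$u(t):=N\,\E_i\big(X_i(t)\langle X_i(0),B\rangle\big)$. It suffices to bound
$|u(T/2)|$. The loop $u$ satisfies $q_i(u,A)=\langle A(0),B\rangle$ for all
loops $A$ in $H^1$. In particular, $q_i(u)\le|u(0)|$, and $\ddot u=L_iu$ on
$(0,T)$. Comparing $u(0)$ with a value of $u$ on an interval with $m_{ik}\ge m$
gives $|u(0)|\le(m^{-1/2}+T^{1/2})q_i(u)^{1/2}$. Hence $|u(0)|\le CT$.

The function $y:=|u|^2$ is convex on $[0,T]$ because
$\ddot y=2(|\dot u|^2+\langle u,L_iu\rangle)$. Reversing time if necessary, we
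may assume $\dot y(T/2)\le0$. Then $\dot y\le0$ on $(0,T/2]$. For
$1\le k<T/2$, it follows that
$$y(k-1)-y(k)\ge-\dot y(k)\ge\dot y(k+1)-\dot y(k)
=2q_{i,I_{k+1}}(u)\ge2m_{i,k+1}\,y(k).$$
At least $T/2-1-T/8\ge T/4$ of these $k$ satisfy $m_{i,k+1}\ge m$. Therefore
$y(T/2)\le y(T/2-1)\le(1+2m)^{-T/4}y(0)$.
\end{proof}

\begin{theorem}\label{rotation}
For each $D\ge2$, there is $c>0$ such that the following hold for all $N\ge2$.
\begin{enumerate}[(i)]
\item For all $\mu\in[0,1]^D$ and all $i$, we have $H\ge E_0+c$ on the functions
that are odd in $X_i$.
\item If $\mu=0$, then $H\ge E_0+c$ on the orthogonal complement of the
functions invariant under $O(D)\times SU(N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\varphi$ be a normalized real eigenfunction that is odd in $X_i$, and let
$E$ be its eigenvalue. Since $\psi$ is positive and even in $X_i$, there is a
real $f\in C_c^\infty(\h^D)$, odd in $X_i$, with $(\varphi,f\psi)\ne0$. Let
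$\beta=T$ be a large even integer.

The hypothesis of Lemma \ref{decay} is an event that depends only on the paths
$X_j$ with $j\ne i$. By Theorem \ref{key}, its complement has probability at
most $e^{-\theta T}$. Moreover $\E_if(X(t))=0$, because $X_i$ is centered
Gaussian under $\Prob_i$. Using (G3) and Lemma \ref{decay} on this event and the
boundedness of $f$ on its complement, we get
$$\E\,f(X(0))f(X(T/2))\le C_f\big(T(1+2m)^{-T/8}+e^{-\theta T}\big),$$
where $C_f$ does not depend on $T$. By the Feynman--Kac formula, the left side
equals $Z^{-1}\Tr(fe^{-TH/2}fe^{-TH/2})$. In an eigenbasis of $H$, this trace is
a double sum of nonnegative terms. Keeping one of them shows that the left side
is at least
$$Z^{-1}e^{-TE_0}\,e^{-T(E-E_0)/2}\,(\varphi,f\psi)^2.$$
Letting $T\to\infty$ with $N$ fixed gives
$E-E_0\ge\min\{\frac14\log(1+2m),2\theta\}$. This proves (i).

If $\mu=0$, then $H$ commutes with $O(D)$. Every reflection is conjugate in
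$O(D)$ to $X_1\mapsto-X_1$. By (i), each reflection therefore acts trivially on
the eigenspaces below $E_0+c$. Since reflections generate $O(D)$, so does the
whole group. Together with Theorem \ref{colour}(i), this proves (ii).
\end{proof}

The gaps really are of order $1$. This is seen with the trial states used in
\cite[Appendix~D]{lz}.

\begin{proposition}\label{upper}
There is an eigenfunction in the adjoint sector which is odd in $X_1$ and has
eigenvalue at most $E_0+C$.
\end{proposition}

\begin{proof}
The trial function $\exp(-N\sum_i|X_i|^2/4)$ gives $E_0\le CN^2$. By the
uncertainty inequality in the $N^2-1$ coordinates of $X_1$ and
$\int|\nabla\psi|^2\le2NE_0$,
$$\int|X_1|^2\psi^2\ge\frac{(N^2-1)^2}{8NE_0}.$$
The $N^2-1$ functions $\langle B_b,X_1\rangle\psi$ have the required symmetry,
and their squared norms add up to this integral. By \eqref{groundstate}, the
form of $H-E_0$ takes the value $1/2N$ on each of them. So one of them has
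Rayleigh quotient at most $4E_0/(N^2-1)\le C$ for $H-E_0$.
\end{proof}

\subsection{Absence of spontaneous symmetry breaking}

For $\mu=0$, the ground state is $O(D)$ invariant for every $N$. By itself, this
does not exclude symmetry breaking at large $N$, since $\psi^2$ could be an
average of anisotropic phases. The usual order parameter is the traceless part
of the tensor $Q_{ij}:=N^{-1}\Tr X_iX_j$. We show that it vanishes in the limit,
as do all other single trace order parameters, and that its response to an
anisotropic mass is bounded uniformly in $N$.

\begin{corollary}\label{isotropy}
\begin{enumerate}[(i)]
\item Let $\mu=0$, let $P$ be a noncommutative polynomial, and put
$F:=N^{-1}\Tr P(X)$. If $F^\circ$ is the average of $F$ over $O(D)$, then
$$\int|F-F^\circ|^2\psi^2\le C_PN^{-2},$$
where $C_P$ depends only on $P$ and $D$.
\item For all $\mu\in[0,1]^D$, we have
$\big|\int(Q_{11}-Q_{22})\psi^2\big|\le C|\mu_1-\mu_2|$.
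\end{enumerate}
\end{corollary}

\begin{proof}
By Corollary \ref{tail}, each moment of $M$ under $\psi^2$ is bounded uniformly
in $N$ and $\mu$. Since $V$ is a polynomial, the eigenvalue equation then shows
that $\psi$ is a Schwartz function. This justifies the computations below.

The function $g:=F-F^\circ$ is again the normalized trace of a polynomial that
does not depend on $N$. Hence $|\nabla g|^2\le C_P(1+M)^{2\deg P}/N$. Since
$g\psi$ is orthogonal to the $O(D)$ invariant functions, (i) follows from
Theorem \ref{rotation}(ii) and \eqref{groundstate}. In the same way, Theorem
\ref{rotation}(i) gives $\int Q_{12}^2\psi^2\le CN^{-2}$ for every $\mu$.

Consider the generator
$\mathcal J:=\langle X_1,\nabla_{X_2}\rangle-\langle X_2,\nabla_{X_1}\rangle$ of
the rotations in the first two indices. It is skew-symmetric, commutes with
$\Delta$, and satisfies $\mathcal JQ_{12}=Q_{11}-Q_{22}$ and
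$\mathcal JV=N(\mu_2-\mu_1)Q_{12}$. Applying it to $(H-E_0)\psi=0$ gives
$$(H-E_0)\mathcal J\psi=N^2(\mu_1-\mu_2)Q_{12}\psi.$$
The function $\mathcal J\psi$ is odd in $X_1$. By Theorem \ref{rotation}(i), its
$L^2$ norm is therefore at most $CN|\mu_1-\mu_2|$. Now (ii) follows from
$\int(Q_{11}-Q_{22})\psi^2=-2(Q_{12}\psi,\mathcal J\psi)$.
\end{proof}

\begin{openproblem}\label{open}
Let $\mu=0$. Is it true for every $D\ge2$ that $H$ has a gap uniform in $N$ also
on the functions invariant under $O(D)\times SU(N)$?
\end{openproblem}

Our proof does not apply to these functions, because their conditional means
under $\Prob_i$ need not vanish.

\section{Conclusions}\label{conclusion}

In massless bosonic Yang--Mills matrix quantum mechanics with any number
$D\ge2$ of matrices, the lowest $SU(N)$ non-singlet and the lowest $O(D)$
non-singlet both lie between $c\lambda^{1/3}$ and $C\lambda^{1/3}$ above the
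ground state, for all $N$. Imposing the singlet constraint changes the free
energy divided by $N^2$ by an amount exponentially small in the inverse
temperature. In the ground state, the operator norms stay bounded as
$N\to\infty$ and the rotation symmetry is unbroken.

The results have three limitations. Our constants are far from the numerical
values, and we do not identify the leading term of $\log(Z/Z_0)$, which is
predicted to be $N^2e^{-\beta\Delta E}$ times an integer, where $\Delta E$ is
the adjoint gap. We do not settle Open Problem \ref{open}, and Remark
\ref{polyakov} shows only that the Polyakov loop is exponentially small at large
$N$, not that it vanishes. Finally, the original conjecture in \cite{mm} concerns
the supersymmetric model, about which we prove nothing. There the fermions
destroy the conditional Gaussian structure on which Section \ref{masssection} is
based.

\begin{thebibliography}{BHRV}

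\bibitem[Agm]{agm} S. Agmon.
Lectures on exponential decay of solutions of second-order elliptic equations.
Princeton University Press (1982)

\bibitem[AGZ]{agz} G. Anderson, A. Guionnet and O. Zeitouni.
An introduction to random matrices.
Cambridge University Press (2010)

\bibitem[BHRV]{bhrv} E. Berkowitz, M. Hanada, E. Rinaldi and P. Vranas.
Gauged and ungauged: a nonperturbative test.
arXiv:1802.02985 (2018)

\bibitem[Bog]{bog} V. Bogachev.
Gaussian measures.
American Mathematical Society (1998)

\bibitem[CGL]{cgl} M. Cho, B. Gabai, H. Lin, J. Yeh and Z. Zheng.
Bootstrapping Euclidean two-point correlators.
arXiv:2511.08560 (2025)

\bibitem[Dab]{dab} Y. Dabrowski.
A note about proving non-$\Gamma$ under a finite non-microstates free Fisher
information assumption.
J. Funct. Anal. {\bf 258}, 3662--3674 (2010)

\bibitem[HPS]{hps} C. Houdr\'e, V. P\'erez-Abreu and D. Surgailis.
Interpolation, correlation identities, and inequalities for infinitely divisible
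variables.
J. Fourier Anal. Appl. {\bf 4}, 651--668 (1998)

\bibitem[HSU]{hsu} H. Hess, R. Schrader and D. Uhlenbrock.
Domination of semigroups and generalization of Kato's inequality.
Duke Math. J. {\bf 44}, 893--904 (1977)

\bibitem[HT]{ht} U. Haagerup and S. Thorbj\o rnsen.
Random matrices and $K$-theory for exact $C^*$-algebras.
Doc. Math. {\bf 4}, 341--450 (1999)

\bibitem[Hyn]{hyn} M. Hynek.
Optimized Fock space in the large $N$ limit of quartic interactions in matrix
models.
arXiv:1512.02969 (2015)

\bibitem[KKN]{kkn} V. Kazakov, I. Kostov and N. Nekrasov.
D-particles, matrix integrals and KP hierarchy.
Nucl. Phys. B {\bf 557}, 413--442 (1999)

\bibitem[L\"us]{lue} M. L\"uscher.
Some analytic results concerning the mass spectrum of Yang--Mills gauge theories
on a torus.
Nucl. Phys. B {\bf 219}, 233--261 (1983)

\bibitem[LZ]{lz} H. Lin and Z. Zheng.
High-precision bootstrap of multimatrix quantum mechanics.
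arXiv:2507.21007 (2025)

\bibitem[MM]{mm} J. Maldacena and A. Milekhin.
To gauge or not to gauge?
arXiv:1802.00428 (2018)

\bibitem[MMM]{mmm} G. Mandal, M. Mahato and T. Morita.
Phases of one dimensional large $N$ gauge theory in a $1/D$ expansion.
arXiv:0910.4526 (2009)

\bibitem[Pis]{pis} G. Pisier.
Quantum expanders and geometry of operator spaces, and part II.
arXiv:1209.2059 and arXiv:1211.1055 (2012)

\bibitem[S1]{s1} B. Simon.
Some quantum operators with discrete spectrum but classically continuous
spectrum.
Ann. Physics {\bf 146}, 209--220 (1983)

\bibitem[S2]{s2} B. Simon.
Functional integration and quantum physics.
Academic Press (1979)

\end{thebibliography}
\end{document}
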